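\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sym}[1]{\mathfrak{S}_{#1}}
\newcommand{\Par}{\mathscr{P}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\MM}{\mathsf{M}}
\newcommand{\EE}{\mathsf{E}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ind}{Ind}
\DeclareMathOperator{\res}{Res}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\crs}{cr}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\dl}{dl}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\swapnumbers
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
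\newtheorem{rem}[defn]{Remark}
\newtheorem{eg}[defn]{Example}
\newtheorem{nota}[defn]{Notation}
\newtheorem{noth}[defn]{}
\theoremstyle{plain}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{thm}[defn]{Theorem}

\begin{document}

\begin{center}
{\Large\bf Specht Modules of Maximal Complexity}

\medskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
In characteristic $p$, the complexity of a Specht module of a symmetric group is at most the $p$-weight of its partition. For odd $p$, the VIGRE conjecture predicts equality unless the Young diagram is built from $p\times p$ squares. We prove equality, for every prime, for all partitions whose abacus satisfies an explicit condition on the positions of its beads. For large $n$, these partitions make up a proportion at least $n^{-C}$ of all partitions of $n$, where $C$ depends only on $p$. The families treated in the literature so far have only $e^{o(\sqrt n)}$ members. Our proof expresses the action of a generic shifted cyclic subgroup as a perturbed $p$-complex, and constructs a homology class that survives the perturbation.
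\end{abstract}

\section{Introduction}

The complexity of a module of a finite group is the rate of growth of its minimal projective resolution, or equivalently the dimension of its cohomological variety. Let $F$ be an algebraically closed field of characteristic $p>0$, and let $S^\lambda$ be the Specht $F\sym{n}$-module of a partition $\lambda$ of $n$. The complexity of $S^\lambda$ is bounded by the $p$-rank of a defect group of its block, which is the $p$-weight of $\lambda$. One says that $\lambda$ is $p\times p$ if all parts of $\lambda$ and of its conjugate are divisible by $p$. In 2004 the VIGRE algebra group at the University of Georgia put forward the following conjecture (see \cite{Hem}): \emph{for odd $p$, the complexity of $S^\lambda$ equals the $p$-weight of $\lambda$ if and only if $\lambda$ is not $p\times p$.}

Hemmer \cite{Hem} proved that the complexity does drop for $p\times p$ partitions, and he lists the converse as an open problem in \cite[\S6]{Hem2}. Lim established the converse for hooks \cite{Lim2} and for a class of partitions with at most $p$ parts \cite{Lim1}, and he obtained maximal complexity for Specht modules with abelian vertices in \cite{Lim3}. Danz and Lim \cite{DL} did the same for all simple Specht modules, by identifying them as signed Young modules. Each of these families contains $e^{o(\sqrt n)}$ partitions of $n$, whereas the set $\Par(n)$ of all partitions of $n$ has $e^{(\pi\sqrt{2/3}+o(1))\sqrt n}$ elements.

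\medskip

In this article we prove the conjecture for a family that is smaller than $\Par(n)$ by only a polynomial factor. Display $\lambda$ on an abacus with $p$ runners. For a bead $a$, let $y_a$ be its position, and let $x_a$ be the position it reaches when all beads are pushed up to form the $p$-core. We call $\lambda$ {\sl dispersed} if
\[
\max\{|x_a-x_b|,\ |y_a-y_b|\}\geq 2p^2
\]
whenever $a$ and $b$ lie on different runners and both of them move. Our main result, Theorem~\ref{T:main}, shows that the Specht module of a dispersed partition has complexity equal to the $p$-weight. Nothing is assumed about the block, about the number of parts, or about beads on a common runner. By Theorem~\ref{T:count}, there is a constant $C=C(p)$ such that, for large $n$, the principal block of $F\sym{n}$ alone contains at least $|\Par(n)|/n^C$ such Specht modules. We do not prove the full conjecture, nor do we prove it for a positive proportion of partitions.

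\medskip

We shall show that a generic shifted cyclic subgroup of the group generated by $w$ disjoint $p$-cycles does not act freely on $S^\lambda$, where $w$ is the $p$-weight. The proof has three ingredients.

The first is a model for this action. We replace $S^\lambda$ by a weight space of a module $\MM$ for a general linear group. The shifted cyclic subgroup then becomes an operator $d+\ell_A$, where $d$ is fixed and $\ell_A$ depends on a $w\times w$ matrix $A$. The pair $(\MM,d)$ is built from an exterior power version of the $p$-complexes of Troesch \cite{Tro,Tou}. The passage from group elements to divided powers is in the spirit of the comparison between finite groups and Frobenius kernels in \cite{CLN,Fri}.

The second is the homology of $d$. It consists of extension groups involving Frobenius twists, and we compute it in terms of the ways of sliding the beads from the $p$-core back to $\lambda$. These {\sl schedules} are a form of the ribbon tableaux of Lascoux, Leclerc and Thibon \cite{LLT}. Related extension groups have been studied by Cha{\l}upnik \cite{Cha}.

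The third is a choice of basis. When $A$ is written as a companion matrix, $\ell_A$ raises a certain grading only slowly. The obstructions to extending an extremal cycle of $d$ to a cycle of $d+\ell_A$ then lie in homology groups that vanish for dispersed partitions. This step was suggested by the way in which conformal blocks are obtained from a degree count by Rim\'anyi and Varchenko \cite{RV}.

\medskip

Section~\ref{S:prelim} fixes notation and lists the known results we use. Section~\ref{S:sched} introduces schedules and proves the inequality for which dispersed partitions are needed. In Section~\ref{S:complex} we construct the $p$-complex and compute its homology. The main theorem is proved in Section~\ref{S:main}, and Section~\ref{S:conseq} contains the count of dispersed partitions.

\section{Preliminaries}\label{S:prelim}

Our general references are \cite{JK} for symmetric groups, \cite[\S5]{Ben} for varieties of modules, and \cite{Jan} for algebraic groups.

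\begin{nota}
Throughout, $F$ is an algebraically closed field of characteristic $p>0$; the case $p=2$ is allowed. Modules are finite-dimensional, and modules of algebraic groups are rational. We write $M\mid N$ if $M$ is isomorphic to a direct summand of $N$. Up to the end of Section~\ref{S:main} we fix a partition $\lambda\in\Par(n)$ with $p$-core $\kappa$ and $p$-weight $w\geq1$, and an integer $r\geq n$.
\end{nota}

\begin{noth}\label{N:abacus}{\bf Partitions and abaci.}
The abacus of $\lambda$ has beads $a=1,\ldots,r$ in the positions $y_a:=\lambda_a+r-a$. Two positions are on the same {\sl runner} if they are congruent modulo $p$. The {\sl weight} $k_a$ of the bead $a$ is the number of vacant non-negative positions on its runner that are smaller than $y_a$. We set
\[
x_a:=y_a-pk_a\,.
\]
Then $\{x_1,\ldots,x_r\}$ is the set of bead positions of $\kappa$, and $k_1+\cdots+k_r=w$. If $a$ and $b$ are on the same runner and $y_a>y_b$, then $x_a>x_b$ and $k_a\geq k_b$.

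The weights of the beads on runner $j\in\{0,\ldots,p-1\}$ are the parts of the component $\lambda^{(j)}$ of the $p$-quotient. A partition is determined by its $p$-core and its $p$-quotient, and both can be prescribed arbitrarily. Increasing $r$ shifts all positions by the same amount and adds beads of weight $0$.
\end{noth}

\begin{noth}\label{N:rank}{\bf Rank varieties and complexity.}
Let $D$ be an endomorphism of a vector space $M$ with $D^p=0$. We say that $D$ is {\sl free} on $M$ if all its Jordan blocks have size $p$. In this case $\ker D^q=\im D^{p-q}$ for $0<q<p$.

\smallskip
(a)\, Let $E=\langle g_1,\ldots,g_w\rangle$ be elementary abelian of order $p^w$. For $\alpha\in F^w$ put $X_\alpha:=\sum_i\alpha_i(g_i-1)$. The {\sl rank variety} $V^\#_E(M)$ of an $FE$-module $M$ consists of $0$ and all $\alpha$ such that $X_\alpha$ is not free on $M$. It is closed, it is unchanged by dualizing $M$, and its dimension is the complexity of $M$ \cite{Car}. If $\alpha_i\neq0$, then $X_\alpha$ is free on every module induced from $\langle g_j:j\neq i\rangle$.

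\smallskip
(b)\, Let $J$ be the radical of $F[T_1,\ldots,T_m]/(T_1^p,\ldots,T_m^p)$, and let $D,D'\in J\smallsetminus J^2$ be congruent modulo $J^2$. Then $D$ is free on a given module if and only if $D'$ is \cite[\S4]{Car}.

\smallskip
(c)\, Let $E_w\leq\sym{n}$ be generated by $w$ disjoint $p$-cycles. The complexity of $S^\lambda$ is at least $\dim V^\#_{E_w}(S^\lambda)$. It is at most $w$, because a Sylow $p$-subgroup of $\sym{pw}$ is a defect group of the block of $S^\lambda$.
\end{noth}

\begin{noth}\label{N:GL}{\bf Modules of general linear groups.}
Let $V=F^r$ and $G=\GL(V)$, and let $B\leq G$ be the group of lower triangular matrices. We write $\Delta(\mu)$ and $\nabla(\mu)$ for the Weyl module and the induced module of a dominant weight $\mu$. The Frobenius twist of a module $C$ is denoted by $C^\Fr$. Twisting is exact, it multiplies weights by $p$, and it satisfies $(cf)^\Fr=c^pf^\Fr$ for homomorphisms $f$ and scalars $c$. For an object $X$ of the bounded derived category of $G$-modules, we put $\Ext^s_G(M,X):=\Hom(M,X[s])$.

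\smallskip
(a)\, The group $\Ext^s_G(\Delta(\lambda),\nabla(\mu))$ is $F$ if $s=0$ and $\mu=\lambda$, and is zero otherwise \cite[II.4.13]{Jan}. The exterior powers of $V$ have good filtrations, and so do tensor products of modules with good filtrations \cite[II.4.21]{Jan}.

\smallskip
(b)\, Let $\delta=(r-1,\ldots,1,0)$. For $z\in\Z^r$ put $I(z):=R\ind_B^G(z-\delta)$. If $z$ is strictly decreasing, then $I(z)\cong\nabla(z-\delta)$ by Kempf's theorem \cite[II.4.5]{Jan}. By the tensor identity \cite[I.4.8]{Jan}, for every $G$-module $C$ the object $I(z)\otimes C^\Fr$ is an iterated extension of the objects $I(z+p\gamma)$, where $\gamma$ runs through the weights of $C$ with their multiplicities.

\smallskip
(c)\, Let $1\leq j<r$, and let $s_jz$ be obtained from $z$ by interchanging $z_j$ and $z_{j+1}$. Let $P_j\geq B$ be the corresponding minimal parabolic subgroup, with Levi factor $L_j\cong\GL_2\times\GL_1^{r-2}$. By \cite[II.5.2]{Jan} and transitivity of induction, $I(z)=0$ if $z_j=z_{j+1}$, and
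\[
I(z)\cong R\ind_{P_j}^G\bigl(\Delta_{L_j}(s_jz-\delta)\bigr)[-1]\qquad\text{if }z_j<z_{j+1}.
\]
If $0<z_{j+1}-z_j\leq p$, then this Weyl module of $L_j$ is simple, and so $I(z)\cong I(s_jz)[-1]$.

\smallskip
(d)\, One has $\Hom_G(\Delta(\lambda),V^{\otimes n})\cong S^\lambda$, where $\sym{n}$ permutes the tensor factors \cite[Chapter~6]{Gre}. The module $\nabla(\kappa)$ occurs in a good filtration of $V^{\otimes|\kappa|}$ and has no self-extensions, and no other partition of $|\kappa|$ is linked to $\kappa$. Hence $\nabla(\kappa)\mid V^{\otimes|\kappa|}$, by the linkage principle \cite[II.6.17]{Jan}. It follows that
\begin{equation}\label{E:summand}
\Hom_G\bigl(\Delta(\lambda),\nabla(\kappa)\otimes(V^{\otimes p})^{\otimes w}\bigr)\ \big|\ \res^{\sym{n}}_{E_w}(S^\lambda)\,,
\end{equation}
where the $i$th generator of $E_w$ permutes the factors of the $i$th copy of $V^{\otimes p}$ cyclically.
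\end{noth}

\section{Schedules and Dispersed Partitions}\label{S:sched}

This section is combinatorial. We slide the beads from their positions in $\kappa$ to their positions in $\lambda$, and we compare how often they overtake one another with how long they wait.

\begin{defn}\label{D:schedule}
Let $\bS=(S_1,\ldots,S_w)$ be a sequence of sets of beads. For $0\leq t\leq w$, the position of the bead $a$ at time $t$ is
\[
z_a(t):=x_a+p\cdot|\{u\leq t: a\in S_u\}|\,.
\]
We call $\bS$ a {\sl schedule} for $\lambda$ if $z_1(t),\ldots,z_r(t)$ are distinct for each $t$, and $z_a(w)=y_a$ for each $a$. Its {\sl type} is $(|S_1|,\ldots,|S_w|)$, and its {\sl height} is $\hgt(\bS):=\sum_tt|S_t|$.

We say that $a$ {\sl overtakes} $b$ at time $t$ if $z_a(t-1)<z_b(t-1)$ and $z_a(t)>z_b(t)$. This happens precisely when
\begin{equation}\label{E:overtake}
a\in S_t,\qquad b\notin S_t,\qquad 0<z_b(t-1)-z_a(t-1)<p\,.
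\end{equation}
In particular, beads on a common runner keep their order. Let $c_{ab}$ be the number of times at which one of $a,b$ overtakes the other. The {\sl crossing number} and the {\sl excess} of $\bS$ are
\[
\crs(\bS):=\sum_{a<b}c_{ab}\qquad\text{and}\qquad \ex(\bS):=\sum_{a<b}\lfloor c_{ab}/2\rfloor\,.
\]
Finally, let $s_0$ be the number of pairs $(a,b)$ with $x_a<x_b$ and $y_a>y_b$. Let $\bS^0$ be given by $S^0_t:=\{a:k_a\geq t\}$, and put $h_0:=\sum_tt|S^0_t|$. The {\sl delay} of $\bS$ is $\dl(\bS):=\hgt(\bS)-h_0$.
\end{defn}

\begin{lem}\label{L:schedule}
Let $\bS$ be a schedule, and let $\tau_a(1)<\cdots<\tau_a(k_a)$ be the times $t$ with $a\in S_t$.

\smallskip
{\rm (a)}\, One has $\crs(\bS)=s_0+2\ex(\bS)$.

\smallskip
{\rm (b)}\, The sequence $\bS^0$ is a schedule of excess $0$.

\smallskip
{\rm (c)}\, The delay is given by each of the following two sums of non-negative integers:
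\[
\dl(\bS)=\sum_a\sum_{i=1}^{k_a}(\tau_a(i)-i)=\sum_{(a,t):\,a\notin S_t}\frac{y_a-z_a(t)}{p}\,.
\]
\end{lem}

\begin{proof}
The number $c_{ab}$ is odd exactly when $a$ and $b$ end in the order opposite to the one in which they start. This gives (a).

For $\bS^0$ we have $z_a(t)=x_a+p\min\{t,k_a\}$. These positions are distinct by \ref{N:abacus}. Each difference $z_a(t)-z_b(t)$ is monotonic in $t$, so that $c_{ab}\leq1$. This gives (b).

The first equality in (c) is the definition of the delay. Both sums count the triples $(a,t,t')$ with $t<t'$, $a\notin S_t$ and $a\in S_{t'}$.
\end{proof}

\begin{defn}\label{D:dispersed}
(a)\, The partition $\lambda$ is {\sl orderly} if every schedule $\bS$ for $\lambda$ satisfies
\[
p\cdot\ex(\bS)\leq(p-1)\cdot\dl(\bS)\,.
\]

(b)\, The partition $\lambda$ is {\sl dispersed} if any two beads $a,b$ of positive weight on different runners satisfy $|x_a-x_b|\geq2p^2$ or $|y_a-y_b|\geq2p^2$.
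\end{defn}

\begin{eg}
Let $p=2$. For both $\lambda=(4,2)$ and $\lambda=(2,2)$, only the beads $1$ and $2$ move, and $x_1=x_2+1$. For $(4,2)$, the only schedule of positive excess is $(\{2\},\{1\},\{1\})$. It has excess $1$ and delay $2$, so $(4,2)$ is orderly. For $(2,2)$, the schedule $(\{2\},\{1\})$ has excess $1$ and delay $1$, so $(2,2)$ is not orderly.
\end{eg}

\begin{prop}\label{P:dispersed}
Every dispersed partition is orderly.
\end{prop}

\begin{proof}
Let $\bS$ be a schedule. Let $N_1$ be the number of triples $(a,b,t)$ such that $x_a-x_b\geq2p^2$ and $a$ overtakes $b$ at time $t$. Let $N_2$ be the number of triples $(a,b,t)$ such that $y_a-y_b\geq2p^2$ and $b$ overtakes $a$ at time $t$.

Two beads $a,b$ overtake each other alternately, so each overtakes the other at least $\lfloor c_{ab}/2\rfloor$ times. If $c_{ab}\geq2$, then they have positive weights and lie on different runners. Since $\lambda$ is dispersed, we obtain $\ex(\bS)\leq N_1+N_2$.

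Consider a triple counted by $N_1$, and write $t=\tau_a(i)$. Then
\[
x_a+p(i-1)=z_a(t-1)<z_b(t-1)\leq x_b+p(t-1)\,,
\]
and hence $\tau_a(i)-i\geq2p$. By the first formula in Lemma~\ref{L:schedule}(c), at most $\dl(\bS)/(2p)$ pairs $(a,t)$ arise in this way. By \eqref{E:overtake}, each of them belongs to at most $p-1$ triples. Thus $N_1\leq(p-1)\dl(\bS)/(2p)$.

For a triple counted by $N_2$, we have $a\notin S_t$ and $z_a(t)<z_b(t)\leq y_b$. Hence $(y_a-z_a(t))/p\geq2p$. The second formula in Lemma~\ref{L:schedule}(c) and \eqref{E:overtake} give $N_2\leq(p-1)\dl(\bS)/(2p)$ in the same way. Adding the two bounds completes the proof.
\end{proof}

\section{Frobenius Twists and a $p$-Complex}\label{S:complex}

We first show that schedules count certain extension groups, and then realize these groups as the homology of a $p$-complex. In this section $\lambda$ is arbitrary.

\begin{nota}
For a $G$-module $C$ and $s\in\Z$, put
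\[
\EE^s(C):=\Ext^s_G\bigl(\Delta(\lambda),\nabla(\kappa)\otimes C^\Fr\bigr)\,.
\]
For a sequence $\bm=(m_1,\ldots,m_w)$ of non-negative integers with sum $w$, put $\Lambda^\bm:=\Lambda^{m_1}V\otimes\cdots\otimes\Lambda^{m_w}V$.
\end{nota}

\begin{prop}\label{P:ext}
The dimension of $\EE^s(\Lambda^\bm)$ is the number of schedules for $\lambda$ of type $\bm$ and crossing number $s$.
\end{prop}

\begin{proof}
Let $z\in\Z^r$ be strictly decreasing. By \ref{N:GL}(b), the object $I(z)\otimes(\Lambda^mV)^\Fr$ is an iterated extension of objects $I(z')$, one for each way of adding $p$ to $m$ different entries of $z$. Every such $z'$ satisfies $z'_j-z'_i<p$ for all $i<j$. This property is preserved when two adjacent entries in increasing order are interchanged. So we may sort $z'$ into weakly decreasing order, applying the last assertion of \ref{N:GL}(c) at each step. If $z'$ has two equal entries, then $I(z')=0$. Otherwise $I(z')\cong I(z'')[-c]$, where $z''$ is the decreasing rearrangement of $z'$ and $c$ is the number of pairs of entries whose order in $z'$ differs from their order in $z$.

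We apply this $w$ times, starting from $\nabla(\kappa)$. It follows that $\nabla(\kappa)\otimes(\Lambda^\bm)^\Fr$ is an iterated extension of objects $\nabla(\nu)[-c]$. There is one for each sequence $(S_1,\ldots,S_w)$ with $|S_t|=m_t$ that keeps the bead positions distinct; here $\nu$ is the partition reached at time $w$ and $c$ is the total number of overtakings. Beads on a common runner keep their order, so $\nu=\lambda$ exactly when the sequence is a schedule.

By \ref{N:GL}(a), each schedule $\bS$ contributes a one-dimensional extension group in degree $\crs(\bS)$, and the other sequences contribute nothing. All these degrees have the parity of $s_0$, by Lemma~\ref{L:schedule}(a). Hence all connecting homomorphisms vanish.
\end{proof}

\begin{lem}\label{L:vanishing}
For every $G$-module $C$ and every $s<s_0$, one has $\EE^s(C)=0$. Consequently, the functor $\EE^{s_0}$ takes injective homomorphisms to injective maps.
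\end{lem}

\begin{proof}
The {\sl residue word} of $z\in\Z^r$ is its reduction modulo $p$. Let $\dist(z)$ be the least number of interchanges of adjacent letters that turn the residue word of $z$ into that of $y=(y_1,\ldots,y_r)$, and put $\dist(z)=\infty$ if this is impossible. We show by induction on $s$ that
\begin{equation}\label{E:dist}
\Ext^s_G(\Delta(\lambda),I(z))\neq0\quad\Longrightarrow\quad\dist(z)\leq s\,.
\end{equation}
For $s<0$ there is nothing to prove. Suppose that the group in \eqref{E:dist} is non-zero. If $z$ is strictly decreasing, then $z=y$ by \ref{N:GL}(a), and we are done. Otherwise \ref{N:GL}(c) provides some $j$ with $z_j<z_{j+1}$ and
\[
\Ext^{s-1}_{P_j}(\Delta(\lambda),M)\neq0\,,\qquad\text{where }M=\Delta_{L_j}(s_jz-\delta)\,.
\]
Injective $L_j$-modules have good filtrations \cite[II.4.18]{Jan}. Therefore $M$ has a coresolution by finite-dimensional $L_j$-modules with good filtrations, and by the linkage principle we may choose them in the linkage class of $M$. Inflating this coresolution to $P_j$, we find some $s'\leq s-1$ and some $\nabla_{L_j}(z'-\delta)$ in this linkage class with
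\[
0\neq\Ext^{s'}_{P_j}\bigl(\Delta(\lambda),\nabla_{L_j}(z'-\delta)\bigr)\cong\Ext^{s'}_G(\Delta(\lambda),I(z'))\,.
\]
By linkage, the residue word of $z'$ is that of $z$ or that of $s_jz$. Induction now gives $\dist(z)\leq\dist(z')+1\leq s$, which proves \eqref{E:dist}.

By \ref{N:GL}(b), the module $\nabla(\kappa)\otimes C^\Fr$ is an iterated extension of objects $I(z)$ with $z\equiv\kappa+\delta\pmod p$. So it remains to see that $\dist(\kappa+\delta)\geq s_0$. Label the letters of the residue word of $\kappa+\delta$ by the beads. A shortest sequence of interchanges never interchanges two equal letters. It therefore keeps the order of the beads on each runner, and so it ends with the beads in the order of $y$. In particular, it interchanges each of the $s_0$ pairs whose order is reversed.
\end{proof}

\begin{noth}\label{N:M}{\bf The module $\MM$ and its operators.}
Let $W$ be a vector space of dimension $w$. Let $U$ have basis $u_0,\ldots,u_{p-1}$, and define $e\in\End(U)$ by $eu_j=u_{j+1}$, where $u_p=0$. We set
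\[
\MM:=\Hom_G\bigl(\Delta(\lambda),\nabla(\kappa)\otimes\Lambda^{pw}(V\otimes W\otimes U)\bigr)\,.
\]
This is a polynomial $\GL(W\otimes U)$-module. Giving $u_j$ the {\sl degree} $j$ yields a grading $\MM=\bigoplus_j\MM_j$ by $\GL(W)$-submodules.

If $X\in\End(W\otimes U)$ satisfies $X^p=0$, then $\xi\mapsto\exp(\xi X):=\sum_{k<p}\xi^kX^k/k!$ is a one-parameter subgroup of $\GL(W\otimes U)$. We write its action on $\MM$ as $\sum_{k\geq0}\xi^kX^{[k]}$. Then $X^{[k]}X^{[l]}=\binom{k+l}{k}X^{[k+l]}$, and therefore
\begin{equation}\label{E:divided}
(X^{[1]})^p=(X^{[p]})^p=0\,,\qquad X^{[k+pl]}=\frac{(X^{[1]})^k(X^{[p]})^l}{k!\,l!}\quad(0\leq k,l<p)\,.
\end{equation}
For $A\in\End(W)$ we put
\[
d:=(1\otimes e)^{[1]}\,,\qquad \ell_A:=(A\otimes e)^{[p]}\,,\qquad D_A:=d+\ell_A\,.
\]
The operators $d$ and $\ell_A$ commute, and they have degrees $1$ and $p$. Hence $D_A^p=0$. The operator $d$ commutes with $\GL(W)$, and $\ell_A$ commutes with the centralizer of $A$.

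For a graded $F[d]/(d^p)$-module $Y$ and $0<q<p$, we write $H_q(Y):=\ker d^q/\im d^{p-q}$.
\end{noth}

From now on, let $q:=1$ if $s_0$ is even, and $q:=p-1$ if $s_0$ is odd.

\begin{prop}\label{P:homology}
There is an integer $j_0$ such that, for all $\sigma\geq0$, there are isomorphisms of $\GL(W)$-modules
\[
H_q(\MM)_{j_0+p\sigma}\ \cong\ \EE^{s_0+2\sigma}\bigl(\Lambda^w(V\otimes W)\bigr)\ \cong\ H_{p-q}(\MM)_{j_0+q-1+p\sigma}\,,
\]
and such that $H_q(\MM)$ and $H_{p-q}(\MM)$ vanish in all other degrees.
\end{prop}

\begin{proof}
Let $N=V\otimes W$, and let $i\in\{1,p-1\}$. The operator $d$ acts on the exterior algebra $\Lambda(N\otimes U)$ as a derivation. A basis of $N$ identifies this algebra with a tensor product of $\dim N$ copies of $\Lambda(U)$. For $0<k<p$ we have $\Lambda^kU\mid U^{\otimes k}$, so $d$ is free on $\Lambda^kU$, and on every tensor product having this factor. The spaces $\Lambda^0U$ and $\Lambda^pU$ are one-dimensional, of degrees $0$ and $\binom p2$. Hence $H_i(\Lambda^{pw}(N\otimes U))$ is concentrated in degree $j_*:=w\binom p2$, and as a $\GL(N)$-module it has the character of $(\Lambda^wN)^\Fr$. The latter module is simple, so the two are isomorphic.

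Put $Y:=\nabla(\kappa)\otimes\Lambda^{pw}(N\otimes U)$, and consider the bounded complexes
\[
\cdots\longrightarrow Y_{j-p+i}\xrightarrow{\ d^{p-i}\ }Y_j\xrightarrow{\ d^i\ }Y_{j+i}\xrightarrow{\ d^{p-i}\ }Y_{j+p}\longrightarrow\cdots
\]
of $G\times\GL(W)$-modules. Such a complex is exact unless it passes through $Y_{j_*}$. If it does, its only homology is $\nabla(\kappa)\otimes(\Lambda^wN)^\Fr$, at that term. All terms have good filtrations as $G$-modules, so they are acyclic for $\Hom_G(\Delta(\lambda),-)$ by \ref{N:GL}(a). After applying this functor, the homology $s$ steps to the right of the term of degree $j_*$ is therefore $\EE^s(\Lambda^wN)$.

Thus $H_i(\MM)$ is the direct sum of the modules $\EE^s(\Lambda^wN)$, the $s$th of which lies in degree
\[
j(i,s)=\begin{cases}j_*+ps/2&\text{if $s$ is even,}\\ j_*+p(s+1)/2-i&\text{if $s$ is odd.}\end{cases}
\]
As a $G$-module, $\Lambda^wN$ is the direct sum of the modules $\Lambda^\bm$. By Proposition~\ref{P:ext} and Lemma~\ref{L:schedule}(a), only $s=s_0+2\sigma$ with $\sigma\geq0$ occurs. Set $j_0:=j(q,s_0)$. For either parity of $s_0$ we have $j(p-q,s_0)=j_0+q-1$, and the assertion follows.
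\end{proof}

\section{Rank Varieties of Specht Modules}\label{S:main}

We can now state our main result.

\begin{thm}\label{T:main}
Let $\lambda$ be a partition of $p$-weight $w\geq1$ that is dispersed or, more generally, orderly. Then $V^\#_{E_w}(S^\lambda)=F^w$. In particular, $S^\lambda$ has complexity $w$.
\end{thm}

We first relate the rank variety to the operators $D_A$. We then construct a cycle for $D_A$, and show that it has a non-zero component in the weight space that is relevant to $S^\lambda$.

\begin{nota}\label{N:bases}
Fix a basis $f_1,\ldots,f_w$ of $W$. Let $\MM^0$ be the weight space of $\MM$ of weight $(p,\ldots,p)$ for the corresponding diagonal torus of $\GL(W)$, and let $\pi:\MM\to\MM^0$ be the projection along the other weight spaces.

Let $\theta\in(F^\times)^w$ have distinct entries, and define $A\in\End(W)$ by $Af_i=\theta_if_i$. Then $\pi$ preserves degrees, and it commutes with $d$ and with $\ell_A$. The vectors
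\[
\epsilon_t:=\sum_{i=1}^w\theta_i^{\,t-1}f_i\qquad(1\leq t\leq w)
\]
form a second basis of $W$, and $A\epsilon_t=\epsilon_{t+1}$ for $t<w$. Giving $\epsilon_t$ the {\sl height} $t$ yields a second grading of $\MM$. It is compatible with the grading by degree, and it is preserved by $d$.

The coefficient of $\xi^k$ in $\exp(\xi A\otimes e)$ raises heights on $W\otimes U$ by at most $k$. Hence \emph{$\ell_A$ raises heights on $\MM$ by at most $p$}.

The basis $\epsilon_1,\ldots,\epsilon_w$ gives a decomposition $\Lambda^w(V\otimes W)=\bigoplus_\bm\Lambda^\bm$. Under the isomorphisms of Proposition~\ref{P:homology}, the summand $\EE^s(\Lambda^\bm)$ has height $p\sum_ttm_t$.
\end{nota}

\begin{lem}\label{L:comparison}
Let $\alpha\in(F^\times)^w$ satisfy $\alpha_i^{1-p}=\theta_i^{\,p}$ for all $i$. If $X_\alpha$ is free on $S^\lambda$, then $D_A$ is free on $\MM^0$.
\end{lem}

\begin{proof}
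We have
\[
\MM^0=\Hom_G\bigl(\Delta(\lambda),\nabla(\kappa)\otimes\Lambda^p(V\otimes U)^{\otimes w}\bigr)\,,
\]
and this is a module for the subgroup $\prod_i\GL(f_i\otimes U)$ of $\GL(W\otimes U)$. Let $e_i$ act as $e$ on $f_i\otimes U$ and as zero on the other $f_j\otimes U$. Put $d_i:=e_i^{[1]}$ and $c_i:=e_i^{[p]}$. These $2w$ operators make $\MM^0$ a module for a truncated polynomial algebra as in \ref{N:rank}(b), with radical $J$, say. Since $\exp(\xi A\otimes e)=\prod_i\exp(\xi\theta_ie_i)$, the operator $D_A$ acts on $\MM^0$ as an element congruent to
\begin{equation}\label{E:linear}
\sum_{i=1}^w(d_i+\theta_i^{\,p}c_i)
\end{equation}
modulo $J^2$.

Let $g_i:=\exp(\alpha_i^{-1}e_i)$. These elements generate an elementary abelian group of order $p^w$, which we identify with $E_w$. The degrees occurring in $\Lambda^p(V\otimes U)$ lie between $0$ and $p(p-1)$, so $e_i^{[k]}$ vanishes on $\MM^0$ for $k\geq p^2$. By \eqref{E:divided}, $g_i-1$ acts as an element congruent to $\alpha_i^{-1}d_i+\alpha_i^{-p}c_i$ modulo $J^2$. So $X_\alpha$ also acts as an element congruent to \eqref{E:linear}. By \ref{N:rank}(b), it suffices to show that $X_\alpha$ is free on $\MM^0$.

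The element $g_i$ has a single Jordan block on $f_i\otimes U$, and so it permutes some basis of this space cyclically. Such a basis gives a decomposition
\[
\Lambda^p(V\otimes U)=\bigoplus_{n_1+\cdots+n_p=p}\Lambda^{n_1}V\otimes\cdots\otimes\Lambda^{n_p}V\,.
\]
The group $\langle g_i\rangle$ permutes the summands other than $V^{\otimes p}$ in orbits of length $p$. On $V^{\otimes p}$ it acts by cyclic permutations of the factors, because the sign of a $p$-cycle is $1$ in $F$. Hence $\MM^0$ is the direct sum of the left-hand side of \eqref{E:summand} and of modules induced from subgroups $\langle g_j:j\neq i\rangle$. The element $X_\alpha$ is free on the first summand by hypothesis, and on the others by \ref{N:rank}(a).
\end{proof}

\begin{lem}\label{L:cycle}
Suppose that $\lambda$ is orderly. Let $v_0\in\MM$ have degree $j_0$ and height $ph_0$, and suppose that $d^qv_0=0$. Then there is some $v\in v_0+\bigoplus_{j>j_0}\MM_j$ with $D_A^qv=0$.
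\end{lem}

\begin{proof}
Let $\MM(j,k)$ be the span of the elements of degree $j+k(p-1)$ and height at most $p(h_0+k)$. By \ref{N:bases},
\[
d\,\MM(j,k)\subseteq\MM(j+1,k)\qquad\text{and}\qquad\ell_A\,\MM(j,k)\subseteq\MM(j+1,k+1)\,.
\]
We construct elements $v_k\in\MM(j_0,k)$ inductively, in such a way that
\[
D_A^q(v_0+\cdots+v_{k})\in\bigoplus_{k'>k}\MM(j_0+q,k')\,.
\]
As $\MM$ is finite-dimensional, this will prove the lemma. The condition holds for $k=0$.

Let $k\geq1$, and let $o$ be the component of $D_A^q(v_0+\cdots+v_{k-1})$ in $\MM(j_0+q,k)$. Since $D_A^{p-q}D_A^q=0$, comparing terms of lowest degree gives $d^{p-q}o=0$. Assume that the class of $o$ in $H_{p-q}(\MM)$ is non-zero. By Proposition~\ref{P:homology}, its degree $j_0+q+k(p-1)$ equals $j_0+q-1+p\sigma$ for some $\sigma$, that is,
\[
p\sigma=k(p-1)+1\,.
\]
Moreover, $\EE^{s_0+2\sigma}(\Lambda^\bm)\neq0$ for some $\bm$ with $\sum_ttm_t\leq h_0+k$. By Proposition~\ref{P:ext}, there is a schedule $\bS$ with $\ex(\bS)=\sigma$ and $\dl(\bS)\leq k$. But then $p\cdot\ex(\bS)>(p-1)\cdot\dl(\bS)$, contrary to our hypothesis.

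Thus $o\in\im d^q$. Since $d$ is homogeneous for both gradings, we can write $o=-d^qv_k$ with $v_k\in\MM(j_0,k)$. This element has the required property.
\end{proof}

\begin{lem}\label{L:projection}
There is a non-empty open set $\Omega\subseteq(F^\times)^w$, consisting of tuples with distinct entries, with the following property. For each $\theta\in\Omega$, there is some $v_0\in\MM$ of degree $j_0$ and height $ph_0$ such that $d^qv_0=0$ and $\pi(v_0)\notin\im d^{p-q}$.
\end{lem}

\begin{proof}
Let $\bm$ be the type of $\bS^0$. By Lemma~\ref{L:schedule} and Proposition~\ref{P:ext}, we may fix a non-zero element $\eta\in\EE^{s_0}(\Lambda^\bm)$; it does not depend on $\theta$. Given $\theta$ with distinct entries, embed $\Lambda^\bm$ in $\Lambda^w(V\otimes W)$ by means of the basis $\epsilon_1,\ldots,\epsilon_w$. By Proposition~\ref{P:homology}, $\eta$ then gives a class in $H_q(\MM)$. It is represented by an element $v_0$ of degree $j_0$ and height $ph_0$.

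The isomorphisms of Proposition~\ref{P:homology} are $\GL(W)$-equivariant. So the class of $\pi(v_0)$ corresponds to $\EE^{s_0}(\psi_\theta)(\eta)$, where $\psi_\theta$ is the composite
\[
\Lambda^\bm\hookrightarrow\Lambda^w(V\otimes W)\twoheadrightarrow(V\otimes f_1)\otimes\cdots\otimes(V\otimes f_w)\cong V^{\otimes w}\,.
\]
Expanding the vectors $\epsilon_t$ in terms of the $f_i$ gives
\[
\psi_\theta=\sum_\phi\Bigl(\prod_{i=1}^w\theta_i^{\,\phi(i)-1}\Bigr)\iota_\phi\,.
\]
Here $\phi$ runs through the maps $\{1,\ldots,w\}\to\{1,\ldots,w\}$ with $|\phi^{-1}(t)|=m_t$ for all $t$. Up to sign, $\iota_\phi$ is the tensor product of the antisymmetrization maps $\Lambda^{m_t}V\to V^{\otimes m_t}$, the $t$th of which is placed in the positions $\phi^{-1}(t)$. In particular, $\iota_\phi$ is injective. Therefore
\[
\EE^{s_0}(\psi_\theta)(\eta)=\sum_\phi\Bigl(\prod_{i=1}^w\theta_i^{\,p(\phi(i)-1)}\Bigr)\EE^{s_0}(\iota_\phi)(\eta)\,.
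\]
This is a polynomial in $\theta$ with coefficients in the fixed vector space $\EE^{s_0}(V^{\otimes w})$. Different maps $\phi$ give different monomials, and every coefficient is non-zero by Lemma~\ref{L:vanishing}. We take for $\Omega$ the set of all $\theta$ with distinct non-zero entries at which this polynomial does not vanish.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
By Proposition~\ref{P:dispersed}, we may assume that $\lambda$ is orderly. Let $\theta\in\Omega$. Choose $v_0$ as in Lemma~\ref{L:projection}, and extend it to an element $v$ as in Lemma~\ref{L:cycle}. Then $D_A^q\pi(v)=0$, and the component of $\pi(v)$ of lowest degree is $\pi(v_0)\neq0$.

Assume that $D_A$ is free on $\MM^0$. Then $\pi(v)=D_A^{p-q}u$ for some non-zero $u\in\MM$. Choose $u$ so that the degree $j$ of its lowest non-zero component $\bar u$ is as large as possible. Suppose that $j+p-q<j_0$. Then $d^{p-q}\bar u=0$. By Proposition~\ref{P:homology}, $H_{p-q}(\MM)$ vanishes in degrees below $j_0$, so $\bar u=d^qu'$ with $u'$ homogeneous. Replacing $u$ by $u-D_A^qu'$ increases $j$, contrary to its choice. Hence $j+p-q\geq j_0$. Comparing components of degree $j_0$ now gives $\pi(v_0)\in\im d^{p-q}$, which contradicts Lemma~\ref{L:projection}.

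So $D_A$ is not free on $\MM^0$. By Lemma~\ref{L:comparison}, $V^\#_{E_w}(S^\lambda)$ contains every $\alpha\in(F^\times)^w$ for which there is some $\theta\in\Omega$ with $\alpha_i^{1-p}=\theta_i^{\,p}$ for all $i$. The $p$th power map is a homeomorphism of $(F^\times)^w$, and the $(1-p)$th power map is a surjective morphism. Hence these $\alpha$ form a non-empty open subset of $F^w$. As the rank variety is closed, it is all of $F^w$. The assertion on the complexity follows from \ref{N:rank}(c).
\end{proof}

\section{Some consequences}\label{S:conseq}

We begin with the conjugate form of Theorem~\ref{T:main} and its meaning for cohomological varieties. We write $V_H(M)$ for the cohomological variety of a module $M$ of a finite group $H$.

\begin{cor}
Let $\lambda\in\Par(n)$ have $p$-weight $w\geq1$, and suppose that $\lambda$ or its conjugate $\lambda'$ is orderly. Then $S^\lambda$ has complexity $w$, and $\res^*_{\sym{n},E_w}(V_{E_w}(F))$ is an irreducible component of $V_{\sym{n}}(S^\lambda)$.
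\end{cor}

\begin{proof}
One has $S^{\lambda'}\cong(S^\lambda)^*\otimes\mathrm{sgn}$, and $\mathrm{sgn}$ is trivial on $E_w$. So $V^\#_{E_w}(S^\lambda)=F^w$ in either case, by Theorem~\ref{T:main}. The Avrunin--Scott theorem \cite[\S5.8]{Ben} gives $V_{E_w}(S^\lambda)=V_{E_w}(F)$. The image of this variety under the finite map $\res^*_{\sym{n},E_w}$ is closed and irreducible of dimension $w$, and $V_{\sym{n}}(S^\lambda)$ has dimension $w$ by \ref{N:rank}(c).
\end{proof}

It remains to estimate how many partitions are covered by Theorem~\ref{T:main}.

\begin{thm}\label{T:count}
Let $\kappa$ be a $p$-core. There is a constant $C$ such that, for all sufficiently large $n\equiv|\kappa|\pmod p$, at least $|\Par(n)|/n^C$ partitions of $n$ are dispersed and have $p$-core $\kappa$.

In particular, there is a constant $C=C(p)$ such that, for all sufficiently large $n$, at least $|\Par(n)|/n^C$ partitions of $n$ label Specht modules that lie in the principal block and have the largest possible complexity $\lfloor n/p\rfloor$.
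\end{thm}

\begin{proof}
The second assertion follows from the first and Theorem~\ref{T:main}, on taking for $\kappa$ each of $\varnothing,(1),\ldots,(p-1)$. To prove the first, we construct dispersed partitions from plane partitions, and then count the latter. Put $w=(n-|\kappa|)/p$.

\smallskip
We use abaci whose number of beads is a multiple of $p$. If runner $j$ carries $b_j$ beads, then $K:=1+\max_{j,j'}|b_j-b_{j'}|$ depends only on $\kappa$. Put $L:=4p+K$. We claim that a partition $\lambda$ with $p$-core $\kappa$ is dispersed provided that
\begin{equation}\label{E:nested}
\lambda^{(j')}_{i+L}\geq\lambda^{(j)}_i+L\qquad\text{whenever $j<j'$ and $\lambda^{(j)}_i>0$.}
\end{equation}
Indeed, the bead corresponding to the part $\lambda^{(j)}_i$ has $x=j+p(b_j-i)$ and $y=x+p\lambda^{(j)}_i$. Suppose that the beads of two positive parts $\lambda^{(j)}_i$ and $\lambda^{(j')}_{i'}$, with $j<j'$, violate Definition~\ref{D:dispersed}(b). Then $|i-i'|<2p+K\leq L$ and $|\lambda^{(j)}_i-\lambda^{(j')}_{i'}|<4p\leq L$. This contradicts \eqref{E:nested}, since $\lambda^{(j')}_{i'}\geq\lambda^{(j')}_{i+L}$.

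\smallskip
By a {\sl chain} we mean a sequence of partitions $\mu^0\subseteq\mu^1\subseteq\cdots\subseteq\mu^{p-1}$; its {\sl size} is $\sum_j|\mu^j|$. Let $R$ be a positive integer, and put
\[
m:=w-\sum_{j=0}^{p-1}(2jLR+j^2L^2)\,.
\]
Consider a chain of size at most $m$ such that $\mu^{p-1}$ fits into an $R\times R$ square. Define
\[
\nu^j:=\bigl((R+jL)^{jL},\ \mu^j_1+jL,\ \ldots,\ \mu^j_R+jL\bigr)\,,
\]
where the exponent indicates a repeated part. Then $|\nu^j|=|\mu^j|+2jLR+j^2L^2$, and
\[
\nu^{j+1}_{i+L}\geq\nu^j_i+L\qquad(1\leq i\leq R+jL)\,.
\]
In particular $\nu^j\subseteq\nu^{j+1}$, and so $(\nu^0,\ldots,\nu^{p-1})$ satisfies \eqref{E:nested}. We lengthen the first row of $\nu^{p-1}$ until the total size is $w$. This preserves \eqref{E:nested}, and the chain can still be read off. The result is the $p$-quotient of a dispersed partition of $n$ with $p$-core $\kappa$, and different chains give different partitions.

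\smallskip
Let $c:=\pi\sqrt{2/3}$. We use the classical estimates $|\Par(k)|\leq e^{c\sqrt k}$ and $|\Par(k)|\sim e^{c\sqrt k}/(4\sqrt3\,k)$ \cite{HR}. A chain is the same thing as a plane partition with at most $p$ rows. By MacMahon's formula \cite[\S7.20]{Sta}, the generating function of chains by size is
\[
\prod_{k\geq1}(1-T^k)^{-\min\{k,p\}}\,.
\]
Its coefficients are at least those of $\prod_{k\geq p}(1-T^k)^{-p}$. Deleting all parts smaller than $p$ from a partition of $\lfloor m/p\rfloor$ is at most $(m+1)^p$-to-one. Hence, for large $m$, the number of chains of size at most $m$ is at least
\begin{equation}\label{E:lower}
\left(\frac{|\Par(\lfloor m/p\rfloor)|}{(m+1)^p}\right)^p\geq m^{-C_1}e^{c\sqrt{pm}}\,,
\end{equation}
where $C_1$ depends only on $p$.

Now choose $C_2$ with $cC_2/2>C_1+p+1$, and put $R:=\lceil C_2\sqrt n\log n\rceil$. Then $m=n/p-O(\sqrt n\log n)$; in particular $R<m\leq n$ for large $n$. By concavity of the square root, at most $(k+1)^pe^{c\sqrt{pk}}$ different $p$-tuples of partitions have total size at most $k$. If $\mu^{p-1}$ does not fit into the $R\times R$ square, then deleting its first row or its first column lowers the total size by more than $R$. So the number of chains of size at most $m$ that do not fit is at most
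\[
2m(m+1)^pe^{c\sqrt{p(m-R)}}\leq2(m+1)^{p+1}\,n^{-cC_2/2}\,e^{c\sqrt{pm}}\,.
\]
For large $n$ this is less than half of the right-hand side of \eqref{E:lower}. We have therefore constructed at least $\frac12m^{-C_1}e^{c\sqrt{pm}}$ dispersed partitions. Finally, $\sqrt{pm}=\sqrt n-O(\log n)$. So this number is at least $n^{-C}e^{c\sqrt n}\geq|\Par(n)|/n^C$ for a suitable constant $C$.
\end{proof}

\begin{rem}
The hypothesis on $\lambda$ is used only in Lemma~\ref{L:cycle}; the results of Section~\ref{S:complex} and Lemmas~\ref{L:comparison} and~\ref{L:projection} hold for every partition. Some hypothesis is needed in Lemma~\ref{L:cycle}, since for odd $p$ the conclusion of Theorem~\ref{T:main} fails for $p\times p$ partitions \cite{Hem}. For a partition that is not orderly, the extremal cycle $v_0$ may be obstructed, and our argument gives no information. The VIGRE conjecture in full generality remains open.
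\end{rem}

\begin{thebibliography}{99}
\small

\bibitem{Ben} D.~J. Benson, \emph{Representations and Cohomology II}, 2nd edition, Cambridge University Press, 1998.

\bibitem{Car} J.~F. Carlson, The varieties and the cohomology ring of a module, \emph{J. Algebra} 85 (1983), 104--143.

\bibitem{CLN} J.~F. Carlson, Z.~Lin and D.~K. Nakano, Support varieties for modules over Chevalley groups and classical Lie algebras, \emph{Trans. Amer. Math. Soc.} 360 (2008), 1879--1906.

\bibitem{Cha} M.~Cha{\l}upnik, Extensions of Weyl and Schur functors, \emph{Homology Homotopy Appl.} 11 (2009), 27--48.

\bibitem{DL} S.~Danz and K.~J. Lim, Signed Young modules and simple Specht modules, \emph{Adv. Math.} 307 (2017), 369--416; arXiv:1504.02823.

\bibitem{Fri} E.~M. Friedlander, Restrictions to $G(\mathbb{F}_p)$ and $G_{(r)}$ of rational $G$-modules, \emph{Compos. Math.} 147 (2011), 1955--1978.

\bibitem{Gre} J.~A. Green, \emph{Polynomial Representations of $\GL_n$}, Lecture Notes in Math. 830, Springer, 1980.

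\bibitem{HR} G.~H. Hardy and S.~Ramanujan, Asymptotic formulae in combinatory analysis, \emph{Proc. London Math. Soc.} 17 (1918), 75--115.

\bibitem{Hem} D.~J. Hemmer, The complexity of certain Specht modules for the symmetric group, \emph{J. Algebraic Combin.} 30 (2009), 421--427; arXiv:0811.3544.

\bibitem{Hem2} D.~J. Hemmer, ``Frobenius twists'' in the representation theory of the symmetric group, arXiv:1204.1045.

\bibitem{JK} G.~James and A.~Kerber, \emph{The Representation Theory of the Symmetric Group}, Addison-Wesley, 1981.

\bibitem{Jan} J.~C. Jantzen, \emph{Representations of Algebraic Groups}, 2nd edition, American Mathematical Society, 2003.

\bibitem{LLT} A.~Lascoux, B.~Leclerc and J.-Y. Thibon, Ribbon tableaux, Hall--Littlewood functions, quantum affine algebras, and unipotent varieties, \emph{J. Math. Phys.} 38 (1997), 1041--1068.

\bibitem{Lim1} K.~J. Lim, The varieties for some Specht modules, \emph{J. Algebra} 321 (2009); arXiv:0903.0409.

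\bibitem{Lim2} K.~J. Lim, The complexity of the Specht modules corresponding to hook partitions, \emph{Arch. Math.} 93 (2009); arXiv:0903.0411.

\bibitem{Lim3} K.~J. Lim, Specht modules with abelian vertices, \emph{J. Algebraic Combin.} 35 (2012); arXiv:1102.2484.

\bibitem{RV} R.~Rim\'anyi and A.~Varchenko, Conformal blocks in the tensor product of vector representations and localization formulas, \emph{Ann. Fac. Sci. Toulouse Math.} 20 (2011), 71--97.

\bibitem{Sta} R.~P. Stanley, \emph{Enumerative Combinatorics}, Volume 2, Cambridge University Press, 1999.

\bibitem{Tou} A.~Touz\'e, Troesch complexes and extensions of strict polynomial functors, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 45 (2012), 53--99; arXiv:1005.3133.

\bibitem{Tro} A.~Troesch, Une r\'esolution injective des puissances sym\'etriques tordues, \emph{Ann. Inst. Fourier} 55 (2005), 1587--1634.

\end{thebibliography}

\end{document}
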